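\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\nc}[1]{\mathsf{#1}}
\newcommand{\Cat}{\nc{Cat}}
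\newcommand{\Fib}{\nc{Fib}}
\newcommand{\ICat}{\nc{ICat}}
\newcommand{\OpFib}{\nc{OpFib}}
\newcommand{\OpICat}{\nc{OpICat}}
\newcommand{\PsMon}{\nc{PsMon}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\act}[2]{#1\langle #2\rangle}

\title{The Monoidal Grothendieck Construction via Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moeller and Vasilakopoulou that monoidal fibrations are 2-equivalent to monoidal indexed categories, over varying bases and including the braided, symmetric and dual forms. The total category of an indexed category $\M$ is the hom-category $\ICat(\one,\M)$, so the Grothendieck construction is automatically a product-preserving 2-functor. In the other direction, every coherence axiom comes from applying a chain rule to an evident identity in the total category. The proof does not assume the classical Grothendieck equivalence, and it uses no theory of monoidal 2-categories.
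\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Graphs Side by Side}
Take a directed multigraph on a vertex set $x$ and another on a vertex set $y$. Placed side by side, they form a graph on $x+y$. There are two ways to record this operation. We can keep a separate category $\M_x$ of graphs for each vertex set, together with functors $\M_x\times\M_y\to\M_{x+y}$. Or we can put all graphs in one monoidal category, together with the functor that takes a graph to its vertex set. The first record is a \emph{monoidal indexed category}, and the second is a \emph{monoidal fibration}.

The \emph{monoidal Grothendieck construction} says that the two kinds of record always carry the same information: they form 2-equivalent 2-categories. This theorem is due to Moeller and Vasilakopoulou \cite{MV}, following Shulman's work on monoidal fibrations over a fixed base \cite{Shulman}. It is the foundation of Moeller's thesis \cite[Thm.~5.8]{Moeller}, where it is used to turn the network models of \cite{BFMP} into operads. Our aim is to prove it with as little apparatus as we can.

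\subsection*{Earlier Proofs}
The argument in \cite{MV,Moeller} is brief on the page, but it rests on three larger statements. The first is the classical 2-equivalence $\ICat\simeq\Fib$ over varying bases, which consists of two 2-functors and two 2-natural isomorphisms. The construction is Grothendieck's \cite{SGA1}. Johnson and Yau verify the fixed-base case in detail \cite[Ch.~10]{JY}, and Peschke and Tholen treat the split case over varying bases \cite{PT}. The second statement is that these four pieces form an equivalence of symmetric monoidal 2-categories. The third, drawn from Day and Street \cite{DS} and McCrudden \cite{McCrudden}, is that forming pseudomonoids is 2-functorial on monoidal 2-categories, and likewise in the braided and symmetric cases.

Later work has mostly varied the setting. Haderi and Stern \cite{HS} allow an arbitrary operad of tensor operations, and restrict to discrete fibrations, mainly to avoid the coherence conditions of pseudofunctors. Caviglia, Faul, Manuell and Mesiti \cite{CFMM} obtain discrete variants by taking monoids and groups in the classical equivalence. Cruttwell, Lambert, Pronk and Szyld \cite{CLPS} generalize to double categories. The $\infty$-categorical version, for which see Ramzi \cite{Ramzi}, starts from Lurie's straightening theorem.

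\subsection*{Points and Vertical Parts}
We assume none of the three statements. Our starting point is only what is needed to state the theorem, namely the 2-categories $\ICat$ and $\Fib$ with their finite products. The proof has three steps.
\begin{enumerate}
\item In a cloven fibration, every arrow $u$ has a \emph{vertical part} $[u]$, and a chain rule computes $[v\circ u]$. The five axioms for indexed categories, 1-cells and 2-cells are the vertical parts of five evident identities.
\item We \emph{define} $\Int\M$ to be the category $\ICat(\one,\M)$ of points of $\M$. A representable 2-functor preserves all composites and all products, so none of this has to be checked.
\item Taking vertical parts undoes $\Int$ exactly, so $\Int$ is bijective on 1-cells and 2-cells. A monoidal structure is a list of cells between finite powers, subject to equations. The monoidal structures on $\M$ and on $\Int\M$ are therefore in bijection.
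\end{enumerate}
We never have to check that taking fibres is 2-functorial, that a unit or counit is 2-natural, or that any 2-functor or 2-natural transformation is monoidal.

The ingredients have a history. The idea that the theorem should follow from preservation of products is Moeller and Vasilakopoulou's. Factoring through cartesian lifts is the basic method of \cite{SGA1}. Describing $\Int\M$ by points is a form of its well-known description as a lax comma category, which goes back to Gray \cite{Gray}. Pseudomonoids in 2-categories with finite products, and their behavior under representable 2-functors, are discussed by Weber \cite{Weber}. What we contribute is the proof obtained by combining these as above.

\subsection*{Outline of the Paper}
Section~\ref{sec:icat} fixes notation for indexed categories. Sections~\ref{sec:vertical}, \ref{sec:points} and~\ref{sec:main} carry out the three steps, ending with Theorem~\ref{thm:main}. Section~\ref{sec:summary} lists the resulting formulas, and Section~\ref{sec:operads} recovers the construction of network operads. Standard background is collected in the appendices.

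Throughout, 2-categories, 2-functors and products are strict. Categories are small relative to a fixed universe, and we assume the axiom of choice. A \define{2-equivalence} is a 2-functor that has an inverse up to 2-natural isomorphism. Equivalently, it is an isomorphism on each hom-category, and every object of its target is isomorphic to one in its image \cite[Sec.~1.11]{Kelly}.

\section{Indexed Categories in Components}\label{sec:icat}

We write out the 2-category $\ICat$ of \cite[App.~C]{Moeller}. The letters $f,g,h$ denote composable arrows $x\to y\to z\to w$ of a base category, and we usually omit the object at which a natural transformation is evaluated.

An \define{indexed category} over $\X$ is a pseudofunctor $\M\maps\X\op\to\Cat$. It consists of categories $\M_x$, functors $f^*\maps\M_y\to\M_x$, and natural isomorphisms $\delta_{f,g}\maps f^*g^*\To(gf)^*$ and $\gamma\maps 1\To 1_x^*$ such that
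\begin{gather}
\delta_{gf,h}\circ\delta_{f,g}=\delta_{f,hg}\circ f^*\delta_{g,h},\tag{I1}\label{I1}\\
\delta_{1,f}\circ\gamma=1=\delta_{f,1}\circ f^*\gamma.\tag{I2}\label{I2}
\end{gather}
For $k\maps a\to f^*b$ and $\ell\maps b\to g^*c$ we abbreviate
\begin{equation}\label{eq:star}
\ell\ast k=\delta_{f,g}\circ f^*\ell\circ k\ \maps\ a\to(gf)^*c.
\end{equation}
For $j\maps a'\to a$ in $\M_x$ and $j'\maps b\to b'$ in $\M_y$, axiom \eqref{I2} and naturality of $\gamma$ give
\begin{equation}\label{eq:unit}
k\ast(\gamma\circ j)=k\circ j,\qquad(\gamma\circ j')\ast k=f^*j'\circ k.
\end{equation}

Let $\N$ be indexed over $\Y$. An \define{indexed 1-cell} $(F,\tau)\maps\M\to\N$ is a functor $F\maps\X\to\Y$ with a pseudonatural transformation $\tau\maps\M\To\N F\op$. The latter consists of functors $\tau_x\maps\M_x\to\N_{Fx}$ and natural isomorphisms $\tau_f\maps\tau_xf^*\To(Ff)^*\tau_y$ such that
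\begin{gather}
\tau_{gf}\circ\tau_x(\delta_{f,g})=\tau_g\ast\tau_f,\tag{I3}\label{I3}\\
\tau_{1_x}\circ\tau_x(\gamma)=\gamma.\tag{I4}\label{I4}
\end{gather}
For $k\maps a\to f^*b$ we abbreviate $\act\tau k=\tau_f\circ\tau_x(k)\maps\tau_xa\to(Ff)^*\tau_yb$.

An \define{indexed 2-cell} $(\theta,m)\maps(F,\tau)\To(G,\sigma)$ is a natural transformation $\theta\maps F\To G$ with a modification $m$ from $\tau$ to $\N\theta\op\circ\sigma$. The latter consists of natural transformations $m_x\maps\tau_x\To\theta_x^*\sigma_x$ such that
\begin{equation}
m_y\ast\tau_f=\sigma_f\ast m_x.\tag{I5}\label{I5}
\end{equation}

The composite $(F',\tau')\circ(F,\tau)$ lies over $F'F$, with functors $\tau'_{Fx}\tau_x$ and isomorphisms $\act{\tau'}{\tau_f}$. Identity 2-cells are $(1,\gamma)$. Vertical composition and the two whiskerings are
\begin{equation}\label{eq:comp}
\begin{gathered}
(\theta',m')\cdot(\theta,m)=(\theta'\theta,\ m'\ast m),\\
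(F',\tau')\circ(\theta,m)=(F'\theta,\ \act{\tau'}m),\qquad
(\theta',m')\circ(F,\tau)=(\theta'F,\ m'\tau).
\end{gathered}
\end{equation}
Appendix~\ref{app:laws} recalls why these operations obey the 2-category laws. The product $\M\times\N$ is indexed over $\X\times\Y$, with categories $\M_x\times\N_y$. The terminal object $\one$ is the terminal category indexed over the terminal category.

\section{Vertical Parts}\label{sec:vertical}

Let $P\maps\A\to\X$ be a fibration. Choose a cartesian arrow $\lift f\maps f^*b\to b$ over $f$ for each $f\maps x\to y$ and each $b\in\A_y$.

\begin{defn}
The \define{vertical part} of an arrow $u\maps a\to b$ over $f$ is the unique vertical arrow $[u]$ that makes the following triangle commute.
\[
\begin{tikzcd}[column sep=large]
a\arrow[dr,"u"]\arrow[d,dashed,"{[u]}"']\\
f^*b\arrow[r,"\lift f"']&b
\end{tikzcd}
\]
\end{defn}

Thus $u\mapsto[u]$ is a bijection from the arrows $a\to b$ over $f$ to the vertical arrows $a\to f^*b$. We have $[\lift f]=1$, and $u$ is cartesian if and only if $[u]$ is invertible. For vertical $j$, put
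\begin{equation}\label{eq:fibres}
f^*j=[j\circ\lift f],\qquad\delta_{f,g}=[\lift g\circ\lift f],\qquad\gamma=[1],
\end{equation}
and define $\ast$ by \eqref{eq:star}.

\begin{lem}[\textbf{Chain rule}]\label{lem:chain}
Let $u$ lie over $f$ and $v$ over $g$, and let $j,j'$ be vertical. Whenever the composites exist,
\[
[j'\circ u\circ j]=f^*j'\circ[u]\circ j,\qquad[v\circ u]=[v]\ast[u].
\]
\end{lem}

\begin{proof}
By \eqref{eq:fibres},
\begin{align*}
j'\circ u\circ j&=j'\circ\lift f\circ[u]\circ j=\lift f\circ f^*j'\circ[u]\circ j,\\
v\circ u&=\lift g\circ[v]\circ\lift f\circ[u]=\lift g\circ\lift f\circ f^*[v]\circ[u]=\lift{gf}\circ\delta_{f,g}\circ f^*[v]\circ[u].\qedhere
\end{align*}
\end{proof}

Now let $Q\maps\B\to\Y$ be a second fibration with chosen lifts. For a fibred 1-cell $(H,F)\maps P\to Q$ and a fibred 2-cell $(\Theta,\theta)\maps(H,F)\To(K,G)$, put
\begin{equation}\label{eq:cells}
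\tau_x=H|_{\A_x},\qquad\tau_f=[H\lift f],\qquad(m_x)_a=[\Theta_a].
\end{equation}
We refer to \eqref{eq:fibres} and \eqref{eq:cells} as \define{taking fibres}.

\begin{lem}\label{lem:fibres}
Taking fibres turns $P$ into an indexed category $\M_P$ with categories $\A_x$. It turns fibred 1-cells into indexed 1-cells, and fibred 2-cells into indexed 2-cells.
\end{lem}

\begin{proof}
We have $f^*1=[\lift f]=1$, and the first formula of Lemma~\ref{lem:chain} gives $f^*(j'\circ j)=[j'\circ(j\circ\lift f)]=f^*j'\circ f^*j$. So $f^*$ is a functor, and $\lift f$ is natural in $b\in\A_y$ by the definition of $f^*j$.

Each of $\delta_{f,g}$, $\gamma$, $\tau_f$ and $m_x$ is the vertical part of a family $u_c$ that lies over a single arrow $e$ and is natural in an object $c$ of a fibre. The same formula turns a naturality square $u_{c'}\circ j=j'\circ u_c$ into $[u_{c'}]\circ j=e^*j'\circ[u_c]$, so all four are natural. The first three are invertible because $\lift g\circ\lift f$, $1$ and $H\lift f$ are cartesian.

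Finally, apply the chain rule to each identity on the left below. The result is the axiom on the right, where $\sigma$ is obtained from $K$ by \eqref{eq:cells}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c@{\qquad}c@{\qquad}c}
\lift h\circ(\lift g\circ\lift f)=(\lift h\circ\lift g)\circ\lift f
&\delta_{gf,h}\circ\delta_{f,g}=\delta_{f,hg}\circ f^*\delta_{g,h}&\eqref{I1}\\
\lift f\circ1=\lift f=1\circ\lift f
&\delta_{1,f}\circ\gamma=1=\delta_{f,1}\circ f^*\gamma&\eqref{I2}\\
H\lift{gf}\circ H\delta_{f,g}=H\lift g\circ H\lift f
&\tau_{gf}\circ\tau_x(\delta_{f,g})=\tau_g\ast\tau_f&\eqref{I3}\\
H\lift{1_x}\circ H\gamma=1
&\tau_{1_x}\circ\tau_x(\gamma)=\gamma&\eqref{I4}\\
\Theta\circ H\lift f=K\lift f\circ\Theta
&m_y\ast\tau_f=\sigma_f\ast m_x&\eqref{I5}
\end{array}
\]
The identities on the left hold because $\A$ is a category, $H$ is a functor and $\Theta$ is natural.
\end{proof}

\section{The Category of Points}\label{sec:points}

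Passing to the base is a 2-functor $\ICat\to\Cat$ that preserves finite products. Its action on hom-categories gives the following.

\begin{defn}
The \define{category of points} of an indexed category $\M$ over $\X$ is $\Int\M=\ICat(\one,\M)$. Its \define{projection} is the functor
\[
P_\M\maps\ICat(\one,\M)\longrightarrow\Cat(\one,\X)=\X.
\]
\end{defn}

The 2-functor $\ICat(\one,-)$ is representable, and $P_\M$ is 2-natural in $\M$. So $\M\mapsto P_\M$ is a 2-functor from $\ICat$ to the arrow 2-category $\Cat^{\mathbf2}$, and it preserves finite products. We denote it by $\Int$ as well. The next lemma shows that it is the usual Grothendieck construction.

\begin{lem}\label{lem:points}
The objects of $\Int\M$ are the pairs $(x,a)$ with $a\in\M_x$. Its arrows $(x,a)\to(y,b)$ are the pairs $(f\maps x\to y,\ k\maps a\to f^*b)$, with
\[
(g,\ell)\circ(f,k)=(gf,\ \ell\ast k),\qquad1_{(x,a)}=(1_x,\gamma).
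\]
The functor $H$ induced by $(F,\tau)$ and the natural transformation $\Theta$ induced by $(\theta,m)$ are given by
\[
H(x,a)=(Fx,\tau_xa),\qquad H(f,k)=(Ff,\act\tau k),\qquad\Theta_{(x,a)}=(\theta_x,(m_x)_a).
\]
\end{lem}

\begin{proof}
The data of a 1-cell $\one\to\M$ are a pair $(x,a)$ and an isomorphism $a\to1_x^*a$. Axiom \eqref{I4} says that this isomorphism is $\gamma$, and then \eqref{I3} reads $\gamma=\gamma\ast\gamma$. The data of a 2-cell are a pair $(f,k)$, and \eqref{I5} reads $k\ast\gamma=\gamma\ast k$. Both equations always hold, by \eqref{eq:unit}. The displayed formulas are then the compositions of $\ICat$, see \eqref{eq:comp}.
\end{proof}

\begin{lem}\label{lem:undo}
The arrows $\lift f=(f,1_{f^*b})$ are cartesian, and $\Int$ takes values in $\Fib$. With these lifts, taking fibres recovers every indexed category, 1-cell and 2-cell from its image under $\Int$.
\end{lem}

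\begin{proof}
We have $\lift f\circ(e,k)=(fe,\ \delta_{e,f}\circ k)$. Since $\delta_{e,f}$ is invertible, $\lift f$ is cartesian, and so $P_\M$ is a fibration. By \eqref{eq:unit} and the invertibility of $\gamma$, the assignment $a\mapsto(x,a)$, $j\mapsto(1_x,\gamma\circ j)$ is an isomorphism from $\M_x$ to the fibre over $x$. We treat it as an identification. Then \eqref{eq:unit} gives $(f,k)=\lift f\circ k$, that is,
\[
[(f,k)]=k.
\]
In particular $H$ preserves cartesian arrows, since $\act\tau k$ is invertible whenever $k$ is. By \eqref{I4}, $H$ restricts to $\tau_x$ on the fibre over $x$. The rest is read off from Lemma~\ref{lem:points}:
\[
[j\circ\lift f]=(\gamma\circ j)\ast1=f^*j,\quad
[\lift g\circ\lift f]=\delta_{f,g},\quad[1]=\gamma,\quad
[H\lift f]=\tau_f,\quad[\Theta]=m_x.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
The 2-functor $\Int\maps\ICat\to\Fib$ has the following properties.
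\begin{enumerate}
\item[(a)] It preserves finite products.
\item[(b)] It is an isomorphism on each hom-category.
\item[(c)] Every fibration $P$ is isomorphic, over the identity of its base, to $P_{\M_P}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because products in $\Fib$ are computed in $\Cat^{\mathbf2}$.

For (b), Lemmas~\ref{lem:fibres} and~\ref{lem:undo} say that taking fibres is a left inverse to $\Int$, both on 1-cells $\M\to\N$ and on 2-cells between two given 1-cells. This left inverse is injective, because
\[
Hu=H\lift f\circ H[u]=\lift{Ff}\circ\tau_f\circ\tau_x[u],\qquad\Theta_a=\lift{\theta_x}\circ(m_x)_a.
\]
A map with an injective left inverse is a bijection.

For (c), choose lifts for $P\maps\A\to\X$, and define $E\maps\A\to\Int\M_P$ by $Ea=(Pa,a)$ and $Eu=(Pu,[u])$. This is bijective on objects and arrows, and it is a functor because $[v\circ u]=[v]\ast[u]$ and $[1]=\gamma$. Being an isomorphism over $\X$, it preserves and reflects cartesian arrows.
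\end{proof}

\section{The Monoidal Grothendieck Construction}\label{sec:main}

As in \cite{MV,Moeller}, the 2-categories of \define{monoidal fibrations} and \define{monoidal indexed categories} are
\[
\nc{MonFib}=\PsMon(\Fib),\qquad\nc{MonICat}=\PsMon(\ICat).
\]
The prefixes $\nc{Br}$ and $\nc{Sym}$ indicate braided and symmetric pseudomonoids, and the dual notions are formed in $\OpFib$ and $\OpICat$. Appendix~\ref{app:psmon} lists the definitions, but we need only their form. The data are 1-cells and 2-cells between finite powers, some of the 2-cells being invertible. The axioms are equations between 2-cells built from the data and the projections by tupling, composition and inversion.

\begin{thm}[Moeller--Vasilakopoulou]\label{thm:main}
The Grothendieck construction gives 2-equivalences
\begin{gather*}
\nc{MonICat}\simeq\nc{MonFib},\\
\nc{BrMonICat}\simeq\nc{BrMonFib},\\
\nc{SymMonICat}\simeq\nc{SymMonFib}.
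\end{gather*}
It also gives a 2-equivalence $\nc{MonOpICat}\simeq\nc{MonOpFib}$, together with its braided and symmetric versions.
\end{thm}

\begin{proof}
In this proof ``pseudomonoid'' may be read as plain, braided or symmetric. By Proposition~\ref{prop:key}(a), we may use $P_{\M^n}$, with the images of the projections of $\M^n$, as the $n$th power of $P_\M$. Then $\Int$ preserves projections, tupling and composition exactly. Applying it to each piece of data therefore defines a 2-functor from pseudomonoids in $\ICat$ to pseudomonoids in $\Fib$.

By (b), each piece of data on the fibred side is the image of exactly one on the indexed side. Also by (b), an indexed 2-cell is invertible if and only if its image is, and an axiom holds if and only if its image does. Hence our 2-functor is bijective on morphisms between two given pseudomonoids, and on 2-cells between two given morphisms. For the same reason, every pseudomonoid structure on $P_\M$ is the image of one on $\M$.

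Now let $P$ be any pseudomonoid in $\Fib$. Conjugating its data by the isomorphism $E$ of (c) gives a pseudomonoid structure on $P_{\M_P}$ for which $E$ is a strict isomorphism of pseudomonoids. This structure comes from one on $\M_P$. So every object is isomorphic to one in the image, and our 2-functor is a 2-equivalence.

Replacing all base, total and fibre categories by their opposites gives isomorphisms $\OpFib\cong\Fib\co$ and $\OpICat\cong\ICat\co$, where $\mathrm{co}$ reverses 2-cells. Properties (a)--(c) are unaffected by reversing 2-cells. So they hold for the resulting 2-functor $\Int\maps\OpICat\to\OpFib$, and the same argument applies.
\end{proof}

The companion results in \cite[Sec.~5.4]{Moeller} follow in the same way.

\begin{cor}
Theorem~\ref{thm:main} remains true over a fixed monoidal base, and also for split (op)fibrations and strict (op)indexed categories. Moreover, $\PsMon(\ICat(\X))\simeq\PsMon(\Fib(\X))$ for every category $\X$, and dually.
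\end{cor}

\begin{proof}
The first claim holds because $\Int$ leaves all base data unchanged and $E$ lies over the identity. For the second, \eqref{eq:fibres} shows that the chosen lifts form a splitting exactly when $\delta$ and $\gamma$ are identities. By \eqref{eq:cells}, $H$ preserves the chosen lifts exactly when each $\tau_f$ is an identity. Since $E$ preserves the chosen lifts, (a)--(c) hold in the split setting. For the last claim, (b) and (c) restrict to $\ICat(\X)\to\Fib(\X)$. This restriction is thus a 2-equivalence, so it preserves finite products, and the proof of the theorem applies once more.
\end{proof}

\section{Summary of Structures}\label{sec:summary}

For reference, we spell out the objects on the two sides and the passage between them. Nothing here was needed for the proof.

Cells in $\Fib$ are pairs, composed componentwise. So a monoidal fibration is a fibration $P\maps\A\to\X$ that is a strict monoidal functor between monoidal categories, such that the tensor product of two cartesian arrows is cartesian.

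The base part of a monoidal indexed category $\M$ is a monoidal category $(\X,\otimes,I,\alpha,\lambda,\rho)$. The remaining data are pseudonatural functors $\mu_{x,y}\maps\M_x\times\M_y\to\M_{x\otimes y}$, written $(a,b)\mapsto a\boxtimes b$, an object $\mu_0\in\M_I$, and invertible modifications
\[
\omega\maps(a\boxtimes b)\boxtimes c\to\alpha^*(a\boxtimes(b\boxtimes c)),\qquad
\xi\maps\mu_0\boxtimes a\to\lambda^*a,\qquad
\zeta\maps a\boxtimes\mu_0\to\rho^*a.
\]
Write $k\circledast\ell=\act\mu{(k,\ell)}$. By \eqref{eq:comp}, the fibre part of an axiom in Appendix~\ref{app:psmon} is found by replacing $\circ$, $\otimes$ and $1$ with $\ast$, $\circledast$ and $\gamma$. The pentagon and triangle become
\begin{gather*}
\omega_{a,b,c\boxtimes d}\ast\omega_{a\boxtimes b,c,d}
=(\gamma_a\circledast\omega_{b,c,d})\ast\omega_{a,b\boxtimes c,d}\ast(\omega_{a,b,c}\circledast\gamma_d),\\
(\gamma_a\circledast\xi_b)\ast\omega_{a,\mu_0,b}=\zeta_a\circledast\gamma_b.
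\end{gather*}
Up to the orientation of the invertible cells, this is the structure called a \define{lax monoidal pseudofunctor} $(\X\op,\otimes)\to(\Cat,\times)$ in \cite{MV,Moeller}. A braiding adds a braiding $\beta$ on $\X$ and an invertible modification $v\maps a\boxtimes b\to\beta^*(b\boxtimes a)$, subject to the hexagons translated in the same way.

By Lemma~\ref{lem:points}, the tensor product on $\Int\M$ is
\[
(x,a)\otimes(x',a')=(x\otimes x',\ a\boxtimes a'),\qquad
(f,k)\otimes(f',k')=(f\otimes f',\ k\circledast k').
\]
Its unit is $(I,\mu_0)$, and its associator, unitors and braiding are $(\alpha,\omega)$, $(\lambda,\xi)$, $(\rho,\zeta)$ and $(\beta,v)$. In the other direction, $\boxtimes$ is the tensor product of $\A$ restricted to fibres, $\mu_0$ is the unit of $\A$, and
\[
\mu_{f,f'}=[\lift f\otimes\lift{f'}],\qquad\omega=[\alpha^\A],\qquad\xi=[\lambda^\A],\qquad\zeta=[\rho^\A],\qquad v=[\beta^\A].
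\]

\section{Network Operads}\label{sec:operads}

We close with the application that motivated the theorem, due to Baez, Foley, Moeller and Pollard \cite{BFMP}; see also \cite[Sec.~2.4]{Moeller}. Let $\nc S(C)$ be the free strict symmetric monoidal category on a set $C$. A \define{network model} is a lax symmetric monoidal functor $F\maps\nc S(C)\to(\Cat,\times)$. A morphism $(C,F)\to(D,G)$ in $\nc{NetMod}$ is a function $t\maps C\to D$ with a monoidal natural transformation $F\To G\circ\nc S(t)$.

Every strict symmetric monoidal category has an \define{underlying operad} \cite{Leinster}. Its colors are the objects, and its operations are the arrows $c_1\otimes\dots\otimes c_k\to c$. Operations compose by $u\circ(v_1\otimes\dots\otimes v_k)$, and permutations act through the symmetry. This construction is functorial for strict symmetric monoidal functors.

\begin{cor}
Sending a network model $F$ to the underlying operad $\mathcal O_F$ of $\Int F$ defines a functor from $\nc{NetMod}$ to the category of colored operads.
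\end{cor}

\begin{proof}
A network model is a symmetric pseudomonoid in $\OpICat$ whose associator and unitors are identities. Its braiding is the symmetry of $\nc S(C)$ with identity fibre part. A morphism of network models is a strict morphism of these pseudomonoids. The 2-functor $\Int$ preserves identities, so it yields strict symmetric monoidal categories and strict symmetric monoidal functors. Now take underlying operads.
\end{proof}

\begin{expl}[\textbf{One-colored network models}]
Suppose that $C$ has one element and each $F(n)$ is a monoid, with product $\cup$. Write $\sqcup$ for the laxator. The objects of $\Int F$ are the natural numbers. The set $\mathcal O_F(n_1,\dots,n_k;n)$ is $S_n\times F(n)$ if $\sum n_i=n$, and is empty otherwise. The duals of the formulas above give
\[
(\pi,g)\circ\bigl((\pi_1,g_1),\dots,(\pi_k,g_k)\bigr)
=\bigl(\pi(\pi_1+\dots+\pi_k),\ g\cup\pi(g_1\sqcup\dots\sqcup g_k)\bigr).
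\]
When $F(n)$ is the monoid of simple graphs on $n$ vertices, this places the graphs $g_i$ side by side, relabels their vertices by $\pi$, and adds the edges of $g$.
\end{expl}

\appendix

\section{Fibrations}\label{app:fib}

Let $P\maps\A\to\X$ be a functor. An arrow of $\A$ is \define{vertical} if it lies over an identity. The \define{fibre} $\A_x$ consists of the objects over $x$ and the vertical arrows between them. An arrow $u\maps a\to b$ over $f$ is \define{cartesian} if, for every object $a'$ and every $e\maps Pa'\to Pa$, composing with $u$ is a bijection from the arrows $a'\to a$ over $e$ to the arrows $a'\to b$ over $fe$. It is immediate that isomorphisms and composites of cartesian arrows are cartesian, and that two cartesian arrows into $b$ over $f$ differ by a vertical isomorphism.

The functor $P$ is a \define{fibration} if for all $f\maps x\to y$ and $b\in\A_y$ there is a cartesian arrow into $b$ over $f$. It is \define{cloven} if such lifts have been chosen, and \define{split} if the chosen lifts include the identities and are closed under composition.

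A \define{fibred 1-cell} $(H,F)\maps P\to Q$ is a pair of functors with $QH=FP$, where $H$ preserves cartesian arrows. A \define{fibred 2-cell} $(\Theta,\theta)$ is a pair of natural transformations with $Q\Theta=\theta P$. These form a sub-2-category $\Fib$ of $\Cat^{\mathbf2}$. A pair of cartesian arrows is cartesian for $P\times Q$. So $P\times Q$ is a fibration, and by uniqueness of lifts all its cartesian arrows are such pairs. Hence $\Fib$ has finite products, computed in $\Cat^{\mathbf2}$.

We write $\Fib(\X)$ and $\ICat(\X)$ for the sub-2-categories with base $\X$ whose 1-cells and 2-cells lie over identities. An \define{opfibration} is a functor whose opposite is a fibration, and an \define{opindexed category} is a pseudofunctor $\X\to\Cat$. With the dual 1-cells and 2-cells, these form $\OpFib$ and $\OpICat$.

\section{Pseudomonoids}\label{app:psmon}

Let $\K$ be a 2-category with finite products. The associativity, unit and symmetry maps of its cartesian monoidal structure are tuples of projections, so the definitions of \cite{DS,McCrudden} can be written with variables. We let $p,q,r,s$ denote the projections of a power $A^n$. Given $\otimes\maps A^2\to A$, we write $t\otimes t'$ for $\otimes$ composed with the pair $(t,t')$ of 1-cells or 2-cells. Subscripts denote whiskering with a tuple, and $\circ$ denotes vertical composition.

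A \define{pseudomonoid} is an object $A$ with 1-cells $\otimes\maps A^2\to A$ and $I\maps A^0\to A$ and invertible 2-cells
\[
\alpha\maps(p\otimes q)\otimes r\To p\otimes(q\otimes r),\qquad\lambda\maps I\otimes p\To p,\qquad\rho\maps p\otimes I\To p
\]
such that
\begin{gather*}
\alpha_{p,q,r\otimes s}\circ\alpha_{p\otimes q,r,s}=(1\otimes\alpha_{q,r,s})\circ\alpha_{p,q\otimes r,s}\circ(\alpha_{p,q,r}\otimes1),\\
(1\otimes\lambda_q)\circ\alpha_{p,I,q}=\rho_p\otimes1.
\end{gather*}
It is \define{braided} when equipped with an invertible 2-cell $\beta\maps p\otimes q\To q\otimes p$ such that
\begin{align*}
\alpha_{q,r,p}\circ\beta_{p,q\otimes r}\circ\alpha_{p,q,r}&=(1\otimes\beta_{p,r})\circ\alpha_{q,p,r}\circ(\beta_{p,q}\otimes1),\\
\alpha^{-1}_{r,p,q}\circ\beta_{p\otimes q,r}\circ\alpha^{-1}_{p,q,r}&=(\beta_{p,r}\otimes1)\circ\alpha^{-1}_{p,r,q}\circ(1\otimes\beta_{q,r}),
\end{align*}
and \define{symmetric} if also $\beta_{q,p}\circ\beta_{p,q}=1$.

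A \define{morphism} of pseudomonoids is a 1-cell $H\maps A\to B$ with invertible 2-cells $\phi\maps Hp\otimes Hq\To H(p\otimes q)$ and $\phi_0\maps I\To HI$ such that
\begin{gather*}
H\alpha\circ\phi_{p\otimes q,r}\circ(\phi_{p,q}\otimes1)=\phi_{p,q\otimes r}\circ(1\otimes\phi_{q,r})\circ\alpha_{Hp,Hq,Hr},\\
H\lambda\circ\phi_{I,p}\circ(\phi_0\otimes1)=\lambda_{Hp},\qquad
H\rho\circ\phi_{p,I}\circ(1\otimes\phi_0)=\rho_{Hp}.
\end{gather*}
In the braided and symmetric cases we also require $H\beta\circ\phi_{p,q}=\phi_{q,p}\circ\beta_{Hp,Hq}$. The morphism is \define{strict} if $\phi$ and $\phi_0$ are identities. A composite $H'H$ carries the 2-cells $H'\phi\circ\phi'_{Hp,Hq}$ and $H'\phi_0\circ\phi'_0$. A \define{2-cell} $(H,\phi,\phi_0)\To(K,\psi,\psi_0)$ is a 2-cell $\Theta\maps H\To K$ such that
\[
\Theta_{p\otimes q}\circ\phi=\psi\circ(\Theta_p\otimes\Theta_q),\qquad\Theta_I\circ\phi_0=\psi_0.
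\]
This defines $\PsMon(\K)$ and its braided and symmetric versions. Two choices of a power $A^n$ differ by a unique isomorphism that respects the projections, so the choice does not matter.

\section{The 2-Category Laws for Indexed Categories}\label{app:laws}

The statement of Theorem~\ref{thm:main} presupposes that $\ICat$ is a 2-category. Since Section~\ref{sec:points} makes real use of this standard fact, we recall its proof, which does not involve fibrations.

Take $k\maps a\to f^*b$, $\ell\maps b\to g^*c$ and $n\maps c\to h^*d$. By naturality of $\delta$, the arrows $n\ast(\ell\ast k)$ and $(n\ast\ell)\ast k$ are the two sides of \eqref{I1} precomposed with $f^*g^*n\circ f^*\ell\circ k$. So $\ast$ is associative, and by \eqref{eq:unit} it has units $\gamma$.

Precomposing \eqref{I3} with $\tau_x(f^*\ell\circ k)$ and using naturality of $\tau_f$ gives $\act\tau{\ell\ast k}=\act\tau\ell\ast\act\tau k$. Conversely, \eqref{I3} is the case where $k$ and $\ell$ are identities. Axiom \eqref{I4} reads $\act\tau\gamma=\gamma$. A composite of 1-cells acts by $k\mapsto\act{\tau'}{\act\tau k}$.

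Precomposing \eqref{I5} with $\tau_x(k)$ and using naturality of $m_x$ gives $m_y\ast\act\tau k=\act\sigma k\ast m_x$. Conversely, the case $k=1$ is \eqref{I5}, and by \eqref{eq:unit} and \eqref{I4} the case $k=\gamma\circ j$ is naturality of $m_x$.

Thus the axioms for 1-cells and 2-cells are those of functors and natural transformations, written with $\ast$ in place of $\circ$. The formulas \eqref{eq:comp} are the usual ones for composing natural transformations, so the 2-category laws follow as they do for $\Cat$.

\end{document}
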